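\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\rg}{\operatorname{rg}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\QP}{\mathbb{Q}(\mathcal{P})}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\gch}{\operatorname{GCH}}
\newcommand{\ma}{\operatorname{MA}}
\newcommand{\zfc}{\operatorname{ZFC}}
\newcommand{\rs}{\restriction}

\title{A Fra\"iss\'e theorem at $\omega_1$, or what the random graph can look like under Martin's Axiom}
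\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kostana proposed to look for a Fra\"iss\'e theory of uncountable structures that are assembled from finite pieces. We give such a theory, for countable relational languages of arbitrary arity. A structure on $\omega_1$ is \emph{stationarily saturated} if it has the usual extension property with witnesses in every stationary set. We prove that the following is consistent with Martin's Axiom and $2^\omega=\omega_2$: the ages of stationarily saturated structures are exactly the classes with $3$-amalgamation, and each such structure is homogeneous, universal in cardinality $\omega_1$, and determined up to isomorphism by its age. In particular, $\ma+\lnot\ch$ is consistent with the existence of a universal graph on $\omega_1$. No large cardinals are used.
\end{abstract}

\section{Introduction}
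\subsection{History and Motivation}

Fra\"iss\'e's theorem says four things about the random graph. A countable graph with the extension property exists, it is unique, it is homogeneous, and it contains every countable graph. Under $\ch$, saturated models give the same four conclusions in cardinality $\omega_1$. Without $\ch$, parts of this picture have been recovered in two independent lines of work. The first is about uniqueness.

\begin{thm*}[Baumgartner, \cite{baum}]
It is consistent that any two $\omega_1$-dense sets of reals are order isomorphic.
\end{thm*}

Kostana \cite{kostana}, building on \cite{as}, \cite{ars} and \cite{cohen-like}, asked whether this theorem belongs to a general theory of uncountable limits of finite structures, with Martin's Axiom doing the work of the back-and-forth argument. For binary languages he introduced \emph{rectangular} structures. He showed that under $\ma_{\omega_1}$ there is, up to complementation, at most one hereditarily separably saturated rectangular graph of size $\omega_1$. Such a graph is far from universal, since it cannot contain both an uncountable clique and an uncountable anticlique. This asymmetry and the restriction to binary relations are both pointed out in \cite{kostana}.

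The second line is about universality.

\begin{thm*}[Shelah, \cite{sh175}, \cite{sh175a}; Mekler, \cite{mekler}]
It is consistent with $\lnot\ch$ that there is a universal graph of size $\omega_1$. The same holds for universal theories of relational structures with joint embedding and amalgamation of $\mathcal{P}^-(3)$-diagrams.
\end{thm*}

Further models with universal graphs were found by Shelah and Stepr\=ans \cite{ss}, and universal functions under Martin's Axiom are studied in \cite{lmsw}. These results do not characterize the universal object. Moreover, we know of no earlier model of $\ma+\lnot\ch$ with a universal graph on $\omega_1$.

We obtain all four conclusions at once, together with Martin's Axiom. For graphs the result reads as follows.

\begin{thm*}
It is consistent with $\zfc+\ma+``2^\omega=\omega_2"$ that, up to isomorphism, there is exactly one graph on $\omega_1$ with these two properties.
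\begin{itemize}
\item For all disjoint finite $A,B\subseteq\omega_1$, stationarily many vertices are joined to all of $A$ and to none of $B$.
\item For each stationary $D\subseteq\omega_1$ there is $\delta<\omega_1$ such that, for all disjoint finite $A,B\subseteq\omega_1\setminus\delta$, some vertex of $D\cap\delta$ is joined to all of $A$ and to none of $B$.
\end{itemize}
This graph is homogeneous, and every graph of size $\omega_1$ is isomorphic to an induced subgraph of it.
\end{thm*}

The general statement is Theorem \ref{main}. It has the form of Fra\"iss\'e's theorem, with amalgamation replaced by $3$-amalgamation. In Section 3 we build the model and prove uniqueness. Section 4 contains the existence proof, which uses no forcing, and Section 5 puts the two together. In Section 6 we show that the rational Urysohn space has no universal counterpart of size $\omega_1$ when $\ch$ fails.

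\subsection{Sources of the Ideas}

Sending each point to a point that is generic over it is Baumgartner's idea \cite{baum}, and elementary submodels as side conditions are due to Todor\v{c}evi\'c \cite{tod89}. We get Martin's Axiom as Avraham and Shelah do in \cite{as} and \cite{ars}: a c.c.c.\ poset that would damage the object being preserved is given an uncountable antichain. Composing a coherent sequence with a Cohen real comes from \cite{tod87}, and our preservation lemma follows the pattern of Miyamoto's theorem on Suslin trees \cite{miyamoto}. Shelah and Stepr\=ans \cite{ss} derive universality from the largeness of the neighborhoods of a graph, in the sense of measure or category.

Martin's Axiom makes every set of $\omega_1$ reals null and meager, so we measure largeness by stationary sets instead. The main new point is that one coherent sequence yields structures that are large in this sense for all classes at once. The iteration therefore has only that sequence to preserve.

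\section{Preliminaries}

All languages are countable and consist of relation symbols of positive arity. An \emph{embedding} is an isomorphism onto a substructure. A \emph{class} is a family $\K$ of finite structures that is closed under isomorphisms and substructures, has countably many isomorphism types, and has a nonempty member. The \emph{age} of a structure is the family of finite structures that embed into it.

A \emph{type} over $F\in\K$ is a member of $\K$ with universe $F\cup\{*\}$ that extends $F$. If $F$ is a substructure of $U$, a point $d\in U\setminus F$ \emph{realizes} the type if the map fixing $F$ and sending $*$ to $d$ is an embedding. A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism.

\begin{defin}
A class $\K$ has \emph{$3$-amalgamation} if the following hold for all pairwise disjoint, possibly empty, finite sets $B,X,Y,Z$.
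\begin{enumerate}
\item[(A2)] Members of $\K$ on $B\cup X$ and $B\cup Y$ that agree on $B$ have a common extension in $\K$ on $B\cup X\cup Y$.
\item[(A3)] Members of $\K$ on $B\cup X\cup Y$, $B\cup X\cup Z$ and $B\cup Y\cup Z$ that agree on the pairwise intersections have a common extension in $\K$ on $B\cup X\cup Y\cup Z$.
\end{enumerate}
\end{defin}

This is the disjoint form of Mekler's condition. It holds for graphs, directed graphs, tournaments, colorings of $n$-element sets with countably many colors, and $3$-uniform hypergraphs without a complete hypergraph on four vertices. It fails for linear orders and for rational metric spaces.

\begin{defin}
Let $U$ be a structure with universe $\omega_1$ whose age is a class $\K$. We call $U$ \emph{stationarily saturated} if the following hold for every finite $F\subseteq U$ and every type $p$ over $F$.
\begin{enumerate}
\item[(S1)] The set of realizations of $p$ is stationary.
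\item[(S2)] For every stationary set $D$ of realizations of $p$ there is $\delta<\omega_1$, with $F\subseteq\delta$, such that for every finite $B\subseteq\omega_1\setminus\delta$, every type over $F\cup B$ extending $p$ is realized in $D\cap\delta$.
\end{enumerate}
\end{defin}

For the class of graphs these are the two properties from the Introduction.

By a \emph{model} we mean a countable $M\prec H(\chi)$, where $\chi$ is a sufficiently large regular cardinal. We put $\delta_M=M\cap\omega_1$. The intersection of all clubs of $\omega_1$ that belong to $M$ is denoted by $E_M$; it is a club with least element $\delta_M$. A set $X\subseteq\delta_M$ is \emph{$M$-thick} if it meets every stationary subset of $\omega_1$ that belongs to $M$.

\begin{prop}\label{necessary}
The age of a stationarily saturated structure $U$ has $3$-amalgamation.
\end{prop}

\begin{proof}
By (S1), every extension in the age of a finite substructure of $U$ can be realized with its new points above any given ordinal. This gives (A2).

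For (A3), assume that $B\cup X$ is a substructure of $U$. Take a model $M$ containing $U$ and the three given structures. Realize $Z$ above $\delta_M$, with the prescribed structure on $B\cup X\cup Z$. We realize the points $y_1,\ldots,y_m$ of $Y$ in $M$ one at a time. Suppose that $Y'=\{y_1,\ldots,y_{i-1}\}$ has been realized, with the prescribed structures on $B\cup X\cup Y'$ and $B\cup Y'\cup Z$. The set $D$ of realizations of the prescribed type of $y_i$ over $B\cup X\cup Y'$ is stationary and belongs to $M$. Apply (S2) to $D$ with $F=B\cup Y'$. By elementarity, the ordinal $\delta$ can be found in $M$. So some point of $D\cap M$ also realizes the prescribed type of $y_i$ over $B\cup Y'\cup Z$.
\end{proof}

We use the standard theory of countable support iterations of proper posets \cite{abraham}, and the following notion from \cite[Ch.~VIII, \S2]{pif}. A poset $P$ has the \emph{$\omega_2$-p.i.c.} if the following holds. Suppose that $i<j<\omega_2$, and $N_i\ni i$, $N_j\ni j$ are countable elementary submodels of $(H(\chi),\in,<^*)$ containing $P$, with $N_i\cap\omega_2\subseteq j$ and $N_i\cap i=N_j\cap j$. Suppose that $h:N_i\to N_j$ is an isomorphism fixing $N_i\cap N_j$ pointwise, with $h(i)=j$. Then for each $p\in P\cap N_i$ there is an $(N_i,P)$-generic $q\le p,h(p)$ which forces
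$$\forall r\in P\cap N_i\quad (r\in\dot G\iff h(r)\in\dot G).$$

\begin{thm}[Shelah, \cite{pif}]\label{pic}
Proper posets of size at most $\omega_1$ have the $\omega_2$-p.i.c. Under $\ch$, a countable support iteration of length at most $\omega_2$ of proper posets with the $\omega_2$-p.i.c.\ has the $\omega_2$-c.c.
\end{thm}

\section{Following Baumgartner, Avraham, Shelah, and Todor\v{c}evi\'c}

\subsection{Colorful Sequences}

\begin{defin}
A sequence $o=\langle o_\beta|\;\beta<\omega_1\rangle$ of functions $o_\beta:\beta\to\omega$ is \emph{coherent} if for all $\alpha<\beta$ the functions $o_\alpha$ and $o_\beta\rs\alpha$ differ at only finitely many points. A coherent sequence is \emph{colorful} if for every stationary $D$ and every $n<\omega$ there is $\beta$ such that $D\cap o_\beta^{-1}\{n\}$ is infinite.
\end{defin}

\begin{lem}\label{cohen}
Adding one Cohen real adds a colorful sequence.
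\end{lem}

\begin{proof}
Fix a coherent sequence of injections $e_\beta:\beta\to\omega$ (see \cite[Ch.~II, \S5]{kunen}). Let $c\in\omega^\omega$ be a Cohen real, and put $o_\beta=c\circ e_\beta$. Every uncountable $D\subseteq\omega_1$ of the extension contains a countably infinite ground model set $D_0$, say $D_0\subseteq\beta$. By genericity, $c$ takes every value infinitely often on $e_\beta[D_0]$.
\end{proof}

\begin{lem}\label{thick}
Let $o$ be colorful, let $M$ be a model with $o\in M$, and let $\gamma<\delta=\delta_M$. For each $n$, the set $\{\xi\in(\gamma,\delta)|\; o_\delta(\xi)=n\}$ is $M$-thick.
\end{lem}

\begin{proof}
Let $D\in M$ be stationary. There is $\beta\in M$ such that $o_\beta$ takes the value $n$ infinitely often on $D\setminus(\gamma+1)$. By coherence, so does $o_\delta$.
\end{proof}

We say that a poset \emph{preserves $o$} if it forces that $o$ is colorful.

\begin{prop}\label{iteration}
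Let $o$ be colorful. A countable support iteration of proper posets that preserve $o$ also preserves $o$.
\end{prop}

\begin{proof}
We use induction on the length $\gamma$ of the iteration. Only the limit case needs an argument. Suppose that $p\in P_\gamma$ forces $\dot D$ to be stationary, and fix $n$. Take a model $M$ containing these objects and $o$, and put $\delta=\delta_M$. Let $0=\gamma_0<\gamma_1<\cdots$ be a sequence in $M\cap\gamma$ that is cofinal in it.

We choose $(M,P_{\gamma_k})$-generic conditions $q_k$ with $q_{k+1}\rs\gamma_k=q_k$, and $P_{\gamma_k}$-names $\dot p_k$, starting with $\dot p_0=\check p$. The condition $q_k$ will force that $\dot p_k\in P_\gamma\cap M$ and $\dot p_k\rs\gamma_k\in\dot G_{\gamma_k}$. For $k>0$ it will also force that $\dot p_k\le\dot p_{k-1}$, and that $\dot p_k$ forces into $\dot D$ some $\xi_k<\delta$ with $o_\delta(\xi_k)=n$. The ordinals $\xi_k$ will be increasing.

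Given $q_k$ and $\dot p_k$, the Properness Extension Lemma \cite[\S2]{abraham} gives an $(M,P_{\gamma_{k+1}})$-generic $q_{k+1}$, with $q_{k+1}\rs\gamma_k=q_k$, that forces $\dot p_k\rs\gamma_{k+1}\in\dot G_{\gamma_{k+1}}$. Let $G\subseteq P_{\gamma_{k+1}}$ be generic with $q_{k+1}\in G$. In $V[G]$ consider
$$D'=\{\xi|\;\exists r\le p_k\;(r\rs\gamma_{k+1}\in G\text{ and }r\Vdash\xi\in\dot D)\}.$$
In any further extension by a $P_\gamma$-generic filter containing $p_k$, this set contains the stationary set $D$. So $D'$ is stationary, and it belongs to $M[G]$. By the induction hypothesis, $o$ is colorful in $V[G]$. Lemma \ref{thick}, applied to $M[G]$, gives $\xi_{k+1}\in D'\cap\delta$ above the earlier choices with $o_\delta(\xi_{k+1})=n$. Let $p_{k+1}$ be a witness $r$ from $M[G]\cap V=M$.

Put $q=\bigcup_k q_k$. It forces that $\dot p_k\rs\gamma_j\in\dot G_{\gamma_j}$ for all $j\ge k$, and that the support of $\dot p_k$ is contained in $\sup_j\gamma_j$. As in the proof of the Properness Extension Lemma, it follows that $q$ forces every $\dot p_k$ into the generic filter. Hence $q$ forces that $p\in\dot G$ and that $\dot D\cap o_\delta^{-1}\{n\}$ is infinite.
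\end{proof}

\subsection{Flexible Families}

We need two kinds of posets. One adds isomorphisms, and the other adds antichains to c.c.c.\ posets. We treat them together.

An \emph{item} is a triple $(x,k,u)$ with $x<u<\omega_1$ and $k<\omega$. We call $x$ its \emph{foot}, $u$ its \emph{top}, and $(x,k)$ its \emph{label}. An item is \emph{below} $\delta$ if $u<\delta$, and \emph{above} $\delta$ if $x\ge\delta$. A set of items is below or above $\delta$ if all of its members are.

\begin{defin}
A nonempty family $\PP$ of finite sets of items is \emph{flexible} if it satisfies the following.
\begin{enumerate}
\item[(F1)] $\PP$ is closed under subsets. Distinct items in a member of $\PP$ have distinct labels and distinct tops.
\item[(F2)] Suppose that $D$ is stationary and $a\cup\{(x,k,u)\}\in\PP$ for all $u\in D$. Then there is $\delta<\omega_1$ such that, whenever $b$ is above $\delta$ and $a\cup b\in\PP$, there is $u\in D\cap\delta$ with $a\cup b\cup\{(x,k,u)\}\in\PP$.
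\end{enumerate}
\end{defin}

Fix a flexible family $\PP$. A \emph{wall} is the transitive collapse $W$ of a countable $N\prec H(\omega_2)$ with $\PP\in N$. Its \emph{height} is $\delta_W=\omega_1^W=N\cap\omega_1$. The collapsing map fixes the hereditarily countable elements of $N$, and sends each $A\subseteq\omega_1$ in $N$ to $A\cap\delta_W$. In particular, every club of $\delta_W$ that belongs to $W$ has the form $A^*\cap\delta_W$ for some club $A^*\in N$.

\begin{defin}
The poset $\QP$ consists of the triples $p=(a_p,\W_p,A_p)$ such that:
\begin{enumerate}
\item $a_p\in\PP$, and $A_p\subseteq\omega_1$ is a club containing the tops of all items of $a_p$;
\item $\W_p$ is a finite set of walls, and of any two of them, one belongs to the other and is countable there;
\item for each $W\in\W_p$, the set $A_p\cap\delta_W$ is unbounded in $\delta_W$ and belongs to $W$;
\item for each $W\in\W_p$, every item of $a_p$ is either below or above $\delta_W$.
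\end{enumerate}
We put $q\le p$ if $a_q\supseteq a_p$, $\W_q\supseteq\W_p$ and $A_q\subseteq A_p$.
\end{defin}

For a model $M$ with $\PP\in M$, let $W_M$ be the collapse of $M\cap H(\omega_2)$. A condition $q$ is \emph{attached to $M$} if $W_M\in\W_q$ and $A_q\setminus\delta_M\subseteq E_M$. This property passes to stronger conditions. If $p\in M$, and $E\subseteq E_M$ is a club containing $\delta_M$, then
\begin{equation}\label{attach}
\bigl(a_p,\;\W_p\cup\{W_M\},\;(A_p\cap\delta_M)\cup E\bigr)
\end{equation}
is a condition that extends $p$ and is attached to $M$.

The next lemma is the core of the argument. It copies a condition into $M$ one item at a time. One further ordinal is copied along with the items, and its copy can be placed in any thick set.

\begin{lem}\label{reflection}
Let $q$ be attached to $M$, and let $X$ be $M$-thick. Suppose that $\mathcal{R}\in M$ is a subset of $\QP\times\omega_1$ and that $(q,\xi^*)\in\mathcal{R}$, where $\xi^*\in E_M$ is not the top of an item of $a_q$. Then there is $(r,\xi)\in\mathcal{R}\cap M$ such that $\xi\in X$ and $r$ is compatible with $q$.
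\end{lem}

\begin{proof}
Put $\delta=\delta_M$. Write $a_q=a^-\cup b$, where $a^-$ is below $\delta$ and $b$ is above $\delta$. Let $\W^-$ be the set of walls of $q$ of height less than $\delta$. They are transitive and countable in $W_M$, so they belong to $M$. Choose a club $A^*\in M$ with $A^*\cap\delta=A_q\cap\delta$. Then $q^-=(a^-,\W^-,A^*)$ is a condition in $M$. Since $A_q\setminus\delta\subseteq E_M\subseteq A^*$, we have $q\le q^-$.

\begin{claim}
If $r\in M$, $r\le q^-$ and $a_r\cup b\in\PP$, then $r$ is compatible with $q$.
\end{claim}

Put $A=(A_r\cap\delta)\cup(A_q\setminus\delta)$, and consider $(a_r\cup b,\;\W_r\cup\W_q,\;A)$. Since $\delta\in A_q$, the set $A$ is a club, and it contains all the tops. The walls of $r$ are countable elements of $W_M$, hence of all higher walls of $q$. This gives clause 2. Clause 3 holds for the walls of $r$ and for $W_M$, because $A\cap\delta=A_r\cap\delta$. It holds for a higher wall $W$, because $A_r\cap\delta\in W_M\subseteq W$ and $A_q\cap\delta_W\in W$. Clause 4 holds because $a_r$ is below $\delta$ and $b$ is above $\delta$. Finally, $A_r\cap\delta\subseteq A_q$ and $A_q\setminus\delta\subseteq E_M\subseteq A_r$. So the triple is a common extension of $r$ and $q$, and the Claim is proved.

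\medskip

Regard an ordinal as its own top. List the items of $b$ together with $\xi^*$ as $s^*=(s^*_0,\ldots,s^*_m)$, in the increasing order of tops, and let $s^*_j=\xi^*$. All these tops are in $E_M$. Let $T_{m+1}$ be the set of all sequences $(s_0,\ldots,s_m)$ for which there is $r\le q^-$ with
$$(r,s_j)\in\mathcal{R}\quad\text{and}\quad a_r=a^-\cup\{s_i|\;i\neq j\}.$$
Thus $s^*\in T_{m+1}$. Going downwards, let $T_i$ be the set of sequences $s$ of length $i$ such that:
\begin{itemize}
\item if $i=j$, the set $\{\xi|\;s^\frown\xi\in T_{i+1}\}$ is stationary;
\item if $i\neq j$, for some label $(x,k)$ the set $\{u|\;s^\frown(x,k,u)\in T_{i+1}\}$ is stationary.
\end{itemize}
All the sets $T_i$ belong to $M$.

We check by downward induction that $s^*\rs i\in T_i$. For each $s\notin T_i$, the sets mentioned in the definition of $T_i$ are nonstationary. A diagonal intersection therefore gives a club $E\in M$ with the following property. If $s\notin T_i$ has length $i$, and $u\in E$ is larger than all ordinals occurring in $s$, then no one-step extension of $s$ whose last term has top $u$ lies in $T_{i+1}$. The top of $s^*_i$ belongs to $E_M\subseteq E$, and it is larger than all ordinals in $s^*\rs i$. Hence $s^*\rs(i+1)\in T_{i+1}$ implies $s^*\rs i\in T_i$. In particular, the empty sequence is in $T_0$.

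Now we choose $s_0,\ldots,s_m\in M$ so that, for each $i\le m+1$,
$$(s_0,\ldots,s_{i-1})\in T_i\quad\text{and}\quad a^i\cup b\in\PP,\qquad\text{where } a^i=a^-\cup\{s_l|\;l<i,\;l\neq j\}.$$
Both hold for $i=0$. At step $i=j$, the admissible ordinals form a stationary set in $M$, and we choose $s_j$ in its intersection with $X$.

At a step $i\neq j$, there are a label $(x,k)\in M$ and a stationary $D\in M$ such that $(s_0,\ldots,s_{i-1},(x,k,u))\in T_{i+1}$ for all $u\in D$. Each of these sequences extends to a member of $T_{m+1}$. So by (F1), $a^i\cup\{(x,k,u)\}\in\PP$ for all $u\in D$. The ordinal given by (F2) can be found in $M$, and $b$ is above it. Hence there is $u\in D\cap M$ with $a^i\cup b\cup\{(x,k,u)\}\in\PP$. Put $s_i=(x,k,u)$.

The resulting sequence is in $T_{m+1}\cap M$. Choose a witness $r\in M$, and let $\xi=s_j$. By the Claim, $r$ is compatible with $q$.
\end{proof}

\begin{prop}\label{poset}
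The poset $\QP$ is proper, has the $\omega_2$-p.i.c., and preserves every colorful sequence.
\end{prop}

\begin{proof}
Let $q$ be attached to $M$, and let $\mathcal{D}\in M$ be dense. Any extension of $q$ can be extended further into $\mathcal{D}$. Apply Lemma \ref{reflection} to the resulting condition, with $\mathcal{R}=\mathcal{D}\times\omega_1$, $X=\delta_M$, and any sufficiently large $\xi^*\in E_M$. We get a compatible member of $\mathcal{D}\cap M$. So every condition attached to $M$ is $(M,\QP)$-generic, and $\QP$ is proper by \eqref{attach}.

Let $N_i,N_j,h,p$ be as in the definition of the $\omega_2$-p.i.c. The family $\PP$ is definable from $\QP$, so it belongs to both models. They have the same height $\delta$. For every condition $r\in N_i$ we have
$$h(r)=(a_r,\W_r,h(A_r))\quad\text{and}\quad h(A_r)\cap\delta=A_r\cap\delta.$$
Let $q$ be given by \eqref{attach}, with $M=N_i$ and $E=E_{N_i}\cap E_{N_j}$. It is $(N_i,\QP)$-generic. If $q'\le q$ and $r\in N_i$, then $A_{q'}\setminus\delta\subseteq A_r\cap h(A_r)$. Therefore $q'\le r$ if and only if $q'\le h(r)$. So $q$ is as required.

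Finally, let $o$ be colorful, let $p$ force that $\dot D$ is stationary, and fix $n$. Take a model $M$ containing these objects and $\PP$, and put $\delta=\delta_M$. Let $q_0\le p$ be attached to $M$. We show that $q_0$ forces $\dot D\cap o_\delta^{-1}\{n\}$ to be unbounded in $\delta$. Fix $q_1\le q_0$ and $\gamma<\delta$.

In the extension, the tops of the items that occur in the generic filter form a nonstationary set. Indeed, by (F1), sending a top to its foot defines a regressive function with countable fibers. So there are $q\le q_1$ and $\xi^*\in E_M$ such that $q$ forces that $\xi^*$ is in $\dot D$ and is not such a top. Apply Lemma \ref{reflection} with
$$\mathcal{R}=\{(r,\xi)|\;r\Vdash\xi\in\dot D\}$$
and with the thick set from Lemma \ref{thick}. We obtain an extension of $q$ that forces into $\dot D$ some $\xi\in(\gamma,\delta)$ with $o_\delta(\xi)=n$.
\end{proof}

\begin{lem}\label{density}
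Let $p\in\QP$, and let $(x,k)$ be a label. Suppose that for every $a\subseteq a_p$ the set $\{u|\;a\cup\{(x,k,u)\}\in\PP\}$ is stationary. Then some $q\le p$ contains an item with the label $(x,k)$.
\end{lem}

\begin{proof}
By \eqref{attach}, we may assume that $p$ has a wall of height greater than $x$. Let $W$ be the lowest such wall, and let it be the collapse of $N$. Split $a_p$ into the part $a$ below $\delta_W$ and the part $b$ above $\delta_W$. Choose a club $A^*\in N$ with $A^*\cap\delta_W=A_p\cap\delta_W$. The set
$$D=\{u\in A^*|\;a\cup\{(x,k,u)\}\in\PP\}$$
is stationary and belongs to $N$. By (F2) and elementarity, there is $u\in D\cap\delta_W$ with $a_p\cup\{(x,k,u)\}\in\PP$. We have $u\in A_p$. The new item is below $\delta_W$ and above the heights of all lower walls. So it can be added to $p$.
\end{proof}

\subsection{Two Flexible Families}

\begin{prop}\label{iso}
Let $U_0,U_1$ be stationarily saturated structures with the same age, and let $f_0$ be a finite partial isomorphism from $U_0$ to $U_1$. There is a flexible family $\PP$ such that $\QP$ adds an isomorphism from $U_0$ onto $U_1$ extending $f_0$.
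\end{prop}

\begin{proof}
For a set $a$ of items put
$$f_a=f_0\cup\{(x,u)|\;(x,0,u)\in a\}\cup\{(u,x)|\;(x,1,u)\in a\}.$$
Thus items with $k=0$ perform the ``forth'' steps, and items with $k=1$ the ``back'' steps. Let $\PP$ consist of the finite sets $a$ of items with $k\le1$, with distinct labels and distinct tops, for which $f_a$ is a partial isomorphism from $U_0$ to $U_1$. Clearly (F1) holds.

By symmetry, it suffices to check (F2) for a label $(x,0)$. Let $a$ and $D$ be given. Since $D$ is infinite, $x\notin\dom f_a$. All points of $D$ realize the same type $p$ over $F=\rg f_a$, namely the image under $f_a$ of the type of $x$ over $\dom f_a$. Apply (S2) in $U_1$. Increase the resulting $\delta$ so that it exceeds $x$ and all ordinals occurring in $f_a$.

Suppose that $b$ is above $\delta$ and $a\cup b\in\PP$. Then $x\notin\dom f_{a\cup b}$, and $\rg f_{a\cup b}=F\cup B$ for some finite $B\subseteq\omega_1\setminus\delta$. The two ages are equal, so $f_{a\cup b}$ carries the type of $x$ over its domain to a type over $F\cup B$. This type extends $p$, so it is realized by some $u\in D\cap\delta$. Then $a\cup b\cup\{(x,0,u)\}\in\PP$.

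If $q\in\QP$ and $x\notin\dom f_{a_q}$, then (S1) shows that Lemma \ref{density} applies to $q$ and the label $(x,0)$. The same holds for the label $(x,1)$ if $x\notin\rg f_{a_q}$. Hence the union of the maps $f_{a_q}$ over a generic filter is total and onto.
\end{proof}

\begin{prop}\label{kill}
Let $o$ be colorful, and let $Q$ be a c.c.c.\ poset that does not preserve $o$. There is a flexible family $\PP$ such that $\QP$ forces that $Q$ has an uncountable antichain.
\end{prop}

\begin{proof}
Some $q^*\in Q$ forces, for some $n$ and some name $\dot D$, that $\dot D$ is stationary and that $\dot D\cap o_\beta^{-1}\{n\}$ is finite for every $\beta$. For stationarily many $u$ we can choose $q_u\le q^*$ that forces $u\in\dot D$ and decides the finite set $\dot D\cap o_u^{-1}\{n\}\subseteq u$. By Fodor's Lemma, the decided value is the same for all $u$ in a stationary set $S$. We may assume that $S$ is disjoint from this value. Then
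\begin{equation}\label{incompatible}
u'<u\text{ in }S\text{ and }o_u(u')=n\quad\Longrightarrow\quad q_{u'}\perp q_u.
\end{equation}

For each $x<\omega_1$, enumerate the finite subsets of $x$ as $\{F_{x,k}|\;k<\omega\}$. Let $\PP$ consist of the finite sets $a$ of items, with distinct labels and with distinct tops from $S$, such that for all $(x',k',u'),(x,k,u)\in a$,
$$u'<u\quad\Longrightarrow\quad o_u(u')=n\;\text{ or }\;u'\in F_{x,k}.$$

Again (F1) is clear. To check (F2), let $a$, $(x,k)$ and $D$ be given. Choose $\delta$ above $x$ and above the tops of $a$, such that $D\cap o_\delta^{-1}\{n\}$ is infinite. Let $b$ be above $\delta$, with $a\cup b\in\PP$. By coherence, all but finitely many $u\in D\cap o_\delta^{-1}\{n\}$ satisfy $o_v(u)=n$ for every top $v$ of $b$. Any such $u$ works.

Given a condition $p$, take an arbitrarily large $x$ above all its tops, and $k$ such that $F_{x,k}$ is the set of these tops. Lemma \ref{density} applies to the label $(x,k)$. So the generic set $T\subseteq S$ of tops is uncountable. For each $u\in T$, the set $\{u'\in T\cap u|\;o_u(u')\neq n\}$ is finite. A mapping from $\omega_1$ to its finite subsets has an uncountable free set. Hence there is an uncountable $T'\subseteq T$ with $o_u(u')=n$ for all $u'<u$ in $T'$. By \eqref{incompatible}, $\{q_u|\;u\in T'\}$ is an antichain.
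\end{proof}

\subsection{The Model}

\begin{thm}\label{model}
It is consistent with $\zfc+\ma+``2^\omega=\omega_2"$ that both of the following hold.
\begin{enumerate}
\item There is a colorful sequence.
\item Every finite partial isomorphism between two stationarily saturated structures with the same age extends to an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{cohen}, we may start with $\gch$ and a colorful sequence $o$. We build a countable support iteration of length $\omega_2$. At each stage, a bookkeeping function presents a subset of $\omega_1$ from the current extension, and we act as follows.
\begin{itemize}
\item If it codes a triple $(U_0,U_1,f_0)$ as in Proposition \ref{iso}, we force with the poset given there.
\item If it codes a c.c.c.\ poset $Q$ on a subset of $\omega_1$ that preserves $o$, we force with $Q$.
\item If it codes a c.c.c.\ poset $Q$ on a subset of $\omega_1$ that does not preserve $o$, we force with the poset from Proposition \ref{kill}.
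\end{itemize}
Otherwise we force trivially.

By Proposition \ref{poset} and Theorem \ref{pic}, every iterand is proper, has the $\omega_2$-p.i.c., and preserves $o$. By Proposition \ref{iteration}, $o$ is colorful at every stage, including the last. The iteration has the $\omega_2$-c.c., and each iterand is a subset of $H(\omega_2)$. So there are only $\omega_2$ many nice names for subsets of $\omega_1$, and each subset of $\omega_1$ in the final model appears at an intermediate stage. We arrange the bookkeeping so that each such set is presented at cofinally many stages.

Let $Q$ be a c.c.c.\ poset on a subset of $\omega_1$ in the final model, and fix $\omega_1$ many dense subsets of $Q$. Consider a stage where $Q$ is presented after these sets have appeared. Then $Q$ is c.c.c.\ at this stage. The third case cannot occur, because it would add an uncountable antichain to $Q$. So we forced with $Q$, and added a filter meeting all the given sets. Thus $\ma_{\omega_1}$ holds, and $2^\omega=\omega_2$.

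Let $U_0,U_1$ be stationarily saturated in the final model. They are stationarily saturated at every stage that contains them. Indeed, (S1) is downward absolute. For (S2), a set that is stationary at an intermediate stage remains stationary by properness, and the property required of $\delta$ is absolute. So for each $f_0$ the desired isomorphism was added.
\end{proof}

\section{Stationarily Saturated Structures from a Colorful Sequence}

In this section we work in $\zfc$. The idea is that the relation of a point $d$ to finitely many higher points is dictated, with finitely many exceptions, by its type over a given finite set and by the single number $o_v(d)$. By coherence, it hardly matters which higher point $v$ is used.

\begin{thm}\label{existence}
Assume that there is a colorful sequence. Let $\K$ be a class with $3$-amalgamation, and let $G$ be a structure of size at most $\omega_1$ whose age is contained in $\K$. Then $G$ embeds into a stationarily saturated structure with age $\K$.
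\end{thm}

\begin{proof}
Let $o$ be colorful. We may assume that the universe of $G$ is a set of countable successor ordinals. Split the countable limit ordinals into stationary sets $S_{F,k}$, indexed by the finite sets $F\subseteq\omega_1$ and by $k<\omega$. We define the structure $U\rs(v+1)$ by recursion on $v<\omega_1$. It will extend $G\rs(v+1)$, and its finite substructures will be in $\K$. As soon as the structure on a finite set $F$ is known, we fix an enumeration of the types over $F$ by natural numbers, with repetitions allowed.

For sets of ordinals, $F<B$ means that every element of $F$ is less than every element of $B$. A \emph{task} is a triple $(F,B,q)$, where $F<B$ are finite sets and $q$ is a type over $F\cup B$. If $B\neq\emptyset$, a number $n$ \emph{solves} the task if $q$ is realized by all but finitely many of the limit ordinals $d$ such that
\begin{equation}\label{solve}
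F<\{d\}<B,\qquad o_{\max B}(d)=n,\qquad d\text{ realizes }q\rs F.
\end{equation}
If $B=\emptyset$, every $n$ solves the task. We ensure that every task is solved by infinitely many $n$.

\paragraph{Stage $v$.} Suppose that $U\rs v$ is defined, and that every task with $F\cup B\subseteq v$ is solved by infinitely many $n$. We attach $v$ in $\omega$ steps. At each step we have:
\begin{itemize}
\item a finite set $A\subseteq v$, and a member of $\K$ on $A\cup\{v\}$ that agrees with $U$ on $A$ and with $G$ on $(A\cup\{v\})\cap G$;
\item a finite list of \emph{commitments} $(F,B,q,n)$, with pairwise distinct numbers $n$, where $(F,B,q)$ is a task, $\max B=v$, and $F\cup B\subseteq A\cup\{v\}$.
\end{itemize}
We start with no commitments. If $v\in S_{F,k}$ and $F\subseteq v$, we start with $A=F$, and let $v$ realize the $k$-th type over $F$. Otherwise we start with $A=\emptyset$. In that case the structure on $\{v\}$ is taken from $G$ if $v\in G$, and is any member of $\K$ if not. There are two kinds of steps.

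\emph{Making a commitment.} Let $(F,B,q)$ be a task with $\max B=v$ and $F\cup B\subseteq A\cup\{v\}$. Put $B'=B\setminus\{v\}$. Choose $n$ that solves $(F,B',q\rs(F\cup B'))$ and is not yet on the list. Add $(F,B,q,n)$ to the list.

\emph{Adding a point $d\in v\setminus A$.} We have structures on $A\cup\{d\}$ and on $A\cup\{v\}$, and we must amalgamate them.
\begin{enumerate}
\item Suppose that $d,v\in G$. Apply (A3) with the base $A\cap G$ and the three sets $A\setminus G$, $\{d\}$, $\{v\}$. The structure on $(A\cap G)\cup\{d,v\}$ is taken from $G$.
\item Suppose that $d$ is a limit ordinal, and that there is a commitment $(F,B,q,n)$ such that $F<\{d\}<B$, $o_v(d)=n$, and $d$ realizes $q\rs(F\cup B')$, where $B'=B\setminus\{v\}$. There is at most one such commitment. Apply (A3) with the base $F\cup B'$ and the three sets $A\setminus(F\cup B')$, $\{d\}$, $\{v\}$. The structure on $F\cup B\cup\{d\}$ is the one in which $d$ realizes $q$.
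\item Otherwise, apply (A2).
\end{enumerate}
The first two cases exclude each other, because $G$ contains no limit ordinals. In each of them, the three structures agree on their pairwise intersections. Agreement with $G$ is maintained in all cases.

There are countably many tasks with $\max B=v$, and each of them is available after finitely many points have been added. So we can arrange that every $d<v$ is eventually added, and that every such task receives infinitely many commitments. This defines $U\rs(v+1)$.

If a commitment $(F,B,q,n)$ was made, then $n$ solves $(F,B,q)$. To see this, consider the limit ordinals $d$ satisfying \eqref{solve}. All but finitely many of them realize $q\rs(F\cup B')$. This is trivial if $B'=\emptyset$. Otherwise it follows from the choice of $n$, because $o_v$ and $o_{\max B'}$ almost agree below $\min B$. All but finitely many of these $d$ are added after the commitment was made. Case 2 applies to them, so they realize $q$. This completes the recursion.

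\paragraph{Verification.} The $k$-th type over $F$ is realized by all but countably many points of $S_{F,k}$. Hence every member of $\K$ embeds into $U$, so the age of $U$ is $\K$, and (S1) holds.

For (S2), let $D$ be a stationary set of realizations of a type $p$ over $F$. We may assume that $D$ consists of limit ordinals above $F$. For each $n$, choose $\beta_n$ such that $D\cap o_{\beta_n}^{-1}\{n\}$ is infinite. Let $\delta<\omega_1$ be larger than all the $\beta_n$; then $F\subseteq\delta$ and $D\cap\delta\neq\emptyset$. Let $B\subseteq\omega_1\setminus\delta$ be finite and nonempty, and let $q$ be a type over $F\cup B$ extending $p$. Choose $n$ that solves $(F,B,q)$. By coherence, infinitely many $d\in D\cap\beta_n$ satisfy \eqref{solve}. So one of them realizes $q$.
\end{proof}

\section{Classification Results}

\begin{thm}\label{main}
It is consistent with $\zfc+\ma+``2^\omega=\omega_2"$ that the following hold for every class $\K$.
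\begin{enumerate}
\item $\K$ is the age of a stationarily saturated structure if and only if it has $3$-amalgamation.
\item A stationarily saturated structure with age $\K$ is unique up to isomorphism, and it is homogeneous.
\item Every structure of size at most $\omega_1$ whose age is contained in $\K$ embeds into this structure, when it exists.
\end{enumerate}
\end{thm}

\begin{proof}
Work in the model of Theorem \ref{model}. The first statement follows from Proposition \ref{necessary} and Theorem \ref{existence}. The second is Theorem \ref{model}(2), applied with $f_0=\emptyset$ for uniqueness and with $U_0=U_1$ for homogeneity. For the third, Theorem \ref{existence} embeds the given structure into some stationarily saturated structure with age $\K$, and there is only one.
\end{proof}

\begin{cor}
It is consistent with $\zfc+\ma+``2^\omega=\omega_2"$ that there are, simultaneously, a universal graph on $\omega_1$, a universal tournament on $\omega_1$, and a universal coloring $[\omega_1]^n\to\omega$ for every $n\ge1$.
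\end{cor}

The complement of a stationarily saturated graph is stationarily saturated. So the graph given by Theorem \ref{main} is isomorphic to its complement, just as the countable random graph is.

Our structures also have the separability property introduced in \cite{kostana}. A set is \emph{saturating} if it contains a realization of every type over every finite set. A structure is \emph{hereditarily separably saturated} (HSS) if a countable saturating set can be found outside any given countable set.

\begin{prop}\label{hss}
Every stationarily saturated structure $U$ is HSS.
\end{prop}

\begin{proof}
Let $C\subseteq\omega_1$ be countable, and take a model $M$ containing $U$ and $C$. Let $q$ be a type over $F\cup B$, where $F\subseteq\delta_M$ and $B\cap\delta_M=\emptyset$. The age has countably many isomorphism types, so $q\rs F\in M$. The realizations of $q\rs F$ outside $C$ form a stationary set in $M$. By (S2) and elementarity, one of them lies below $\delta_M$ and realizes $q$. So $\delta_M\setminus C$ is saturating.
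\end{proof}

\section{More About the Hypotheses}

Like Baumgartner's theorem (see \cite{ars}), our uniqueness theorem has consequences for cardinal arithmetic.

\begin{prop}
If there is exactly one stationarily saturated graph up to isomorphism, then $2^\omega=2^{\omega_1}$.
\end{prop}

\begin{proof}
Let $U$ be this graph. By Proposition \ref{hss}, some $\delta<\omega_1$ is a saturating set. So distinct vertices outside $\delta$ have distinct sets of neighbors in $\delta$. Let $Z$ be any set of successor ordinals above $\delta$. The increasing enumeration of $\omega_1\setminus Z$ is the identity on a club, so it turns $U\setminus Z$ into a stationarily saturated graph. Choose an isomorphism $g_Z:U\setminus Z\to U$. The function $g_Z\rs\delta$ determines which subsets of $\delta$ are the sets of neighbors of vertices from $\omega_1\setminus(\delta\cup Z)$. Hence it determines $Z$. This gives $2^{\omega_1}\le\omega_1^{\,\omega}=2^\omega$.
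\end{proof}

In the universality statement, $3$-amalgamation cannot be weakened to (A2), in any model of $\lnot\ch$. The class of finite rational metric spaces satisfies (A2), and its Fra\"iss\'e limit is the rational Urysohn space. The following elementary observation may well be folklore.

\begin{prop}
If $\ch$ fails, then no rational metric space of size $\omega_1$ contains an isometric copy of every rational metric space of size $\omega_1$.
\end{prop}

\begin{proof}
Let $d$ be a rational metric on $\omega_1$. Since $\ch$ fails, there is a real $\rho>0$ that differs from all the numbers $\inf_{\xi<\delta}d(y,\xi)$, for $y<\omega_1$ and $0<\delta<\omega_1$. Choose rationals $\rho_0>\rho_1>\cdots$ converging to $\rho$.

Make $2^{<\omega}$ into a metric tree by giving the edges between the levels $n$ and $n+1$ the length $\rho_n-\rho_{n+1}$. Fix $Y\subseteq2^\omega$ of size $\omega_1$. For each $y\in Y$, attach a segment of length $\rho$ at the limit point of the branch $y$, and identify $y$ with the free end of this segment. The distance from $y$ to $y\rs n$ is $\rho_n$. The distance between distinct $y,y'\in Y$ is $2\rho_n$, where $n$ is the length of their common part. So $2^{<\omega}\cup Y$ is a rational metric space.

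Suppose that it is a subspace of $(\omega_1,d)$. Choose $\delta<\omega_1$ containing $2^{<\omega}$. Every $y\in Y$ is at distance at most $\rho$ from $\delta$. The open balls of radius $\rho$ around the points of $Y$ are pairwise disjoint, so one of them misses the countable set $\delta$. Its center is at distance exactly $\rho$ from $\delta$, contrary to the choice of $\rho$.
\end{proof}

\section{Conclusions}

The two structures in the title of \cite{kostana} behave differently. Consistently with Martin's Axiom, the random graph has a counterpart of size $\omega_1$ that keeps all four features of Fra\"iss\'e's theorem. The same is true for every class with $3$-amalgamation. For the rational Urysohn space, even universality is impossible once $\ch$ fails.

Two questions are left open by our method. The iteration has countable supports, so it does not decide whether Theorem \ref{main} can hold with $2^\omega>\omega_2$. It also uses only posets that preserve a fixed colorful sequence, so it does not decide whether a universal graph on $\omega_1$ is compatible with the Proper Forcing Axiom.

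\end{document}
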